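\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dup}{\mathrm{d}}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\iup}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}[1]{\mathrm{A}_{#1}}

\begin{document}

\title{An elementary proof of the $\A{n}$ Selberg integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transformation of Dixon type, obtained from Cauchy's theorem and a block
determinant, is used to derive a first-order recursion for Warnaar's $\A{n}$
Selberg integral. This gives a short proof of the integral for the full range of
parameters, with no symmetric function theory and no passage from sums to integrals.
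\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selberg integrals of type A}
Selberg's integral of 1944 \cite{Selberg} extends Euler's beta integral to $k$
dimensions. To state it, call a set $x$ of real numbers $x_1>\dots>x_k$ an
\emph{alphabet} of size $k$, and write
\begin{gather*}
\Delta(x)=\prod_{i<j}\abs{x_i-x_j},\qquad
\Delta(x,y)=\prod_{i,j}\abs{x_i-y_j},\\
x^a=\prod_i x_i^a,\qquad (1-x)^a=\prod_i(1-x_i)^a .
\end{gather*}
Integrals over alphabets are taken with respect to $\dup x=\dup x_1\cdots\dup x_k$
and, unless another range is indicated, over $1>x_1>\dots>x_k>0$. Selberg proved
that, whenever the integral converges,
\begin{equation}\label{Selberg}
\int \Delta(x)^{2\gamma}x^{\alpha-1}(1-x)^{\beta-1}\,\dup x
=\prod_{i=1}^k\frac{\Gamma(\alpha+(i-1)\gamma)\Gamma(\beta+(i-1)\gamma)\Gamma(i\gamma)}
{\Gamma(\alpha+\beta+(i+k-2)\gamma)\Gamma(\gamma)}.
\end{equation}
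One of the shortest proofs is Anderson's \cite{Anderson}, which lowers $k$ by one
with the help of an auxiliary alphabet interlacing $x$. See \cite{FW} for the history.

Mukhin and Varchenko \cite{MV} conjectured that \eqref{Selberg} is the
$\mathfrak{sl}_2$ member of a family of evaluations attached to the simple Lie
algebras. Tarasov and Varchenko \cite{TV} found such an evaluation for $\A{2}$,
and Warnaar \cite{W09} found one for $\A{n}$. These integrals involve alphabets
$t^{(1)},\dots,t^{(n)}$ in $(0,1)$ of sizes $k_1\leq\dots\leq k_n$, and are taken
over the following chain. Let $M=(M_1,\dots,M_{n-1})$ consist of weakly increasing maps
\begin{equation}\label{maps}
M_s:\{1,\dots,k_s\}\to\{1,\dots,k_{s+1}\},\qquad M_s(i)\leq i+k_{s+1}-k_s .
\end{equation}
Let $D_M$ be the region where $t^{(s+1)}_{M_s(i)}<t^{(s)}_i<t^{(s+1)}_{M_s(i)-1}$
for all $s<n$ and all $i$, with $t_0^{(s+1)}=1$. Then
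$C_\gamma^{k_1,\dots,k_n}[0,1]=\sum_M F_M(\gamma)D_M$, where
\begin{equation}\label{FM}
F_M(\gamma)=\prod_{s=1}^{n-1}\prod_{i=1}^{k_s}
\frac{\sin\bigl(\pi(i+k_{s+1}-k_s-M_s(i)+1)\gamma\bigr)}
{\sin\bigl(\pi(i+k_{s+1}-k_s)\gamma\bigr)} .
\end{equation}
At $\gamma=0$ these ratios, and the ratios $\Gamma(i\gamma)/\Gamma(\gamma)$, are
read as limits.

The purpose of this paper is to give an elementary proof of Warnaar's theorem
\cite[Theorem~1.2]{W09}.

\begin{theorem}[$\A{n}$ Selberg integral]\label{main}
Let $n\geq1$, let $0\leq k_1\leq\dots\leq k_n$ be integers and put $k_0=k_{n+1}=0$.
Suppose that $\alpha,\beta_1,\dots,\beta_n,\gamma\in\mathbb C$ satisfy
\begin{equation}\label{range}
\begin{gathered}
-1<k_n\Re(\gamma)<1,\qquad \Re(\alpha+(i-1)\gamma)>0\quad(1\leq i\leq k_n),\\
\Re(\beta_s+\dots+\beta_r+(i+s-r-1)\gamma)>0\quad
(1\leq s\leq r\leq n,\ 1\leq i\leq k_s-k_{s-1}),
\end{gathered}
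\end{equation}
where the condition $k_n\Re(\gamma)<1$ is omitted if $n=1$. Put
$\alpha_1=\dots=\alpha_{n-1}=1$ and $\alpha_n=\alpha$. Then
\begin{align}\label{An}
&\int_{C_\gamma^{k_1,\dots,k_n}[0,1]}
\prod_{s=1}^n\Delta\bigl(t^{(s)}\bigr)^{2\gamma}\bigl(t^{(s)}\bigr)^{\alpha_s-1}
\bigl(1-t^{(s)}\bigr)^{\beta_s-1}
\prod_{s=1}^{n-1}\Delta\bigl(t^{(s)},t^{(s+1)}\bigr)^{-\gamma}\,\dup t\\
&\quad=\prod_{1\leq s\leq r\leq n}\prod_{i=1}^{k_s-k_{s-1}}
\frac{\Gamma(\beta_s+\dots+\beta_r+(i+s-r-1)\gamma)}
{\Gamma(\alpha_r+\beta_s+\dots+\beta_r+(i+s-r+k_r-k_{r+1}-2)\gamma)}\notag\\
&\qquad\times\prod_{s=1}^n\prod_{i=1}^{k_s}
\frac{\Gamma(\alpha_s+(i-k_{s+1}-1)\gamma)\Gamma(i\gamma)}{\Gamma(\gamma)},\notag
\end{align}
and the integral over each $D_M$ converges absolutely.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The conditions \eqref{range} are those of \cite{ARW21}, and they are implied
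by the hypotheses in \cite{W09}. Only the second line needs comment. For
$\Re(\gamma)\geq0$ it follows from Warnaar's condition
$\Re(\beta_s+\dots+\beta_r)>(r-s)\Re(\gamma)$. For $\Re(\gamma)<0$ it follows from
his conditions $\Re(\beta_j)>0$ and $\Re(\beta_s+(k_s-k_{s-1}-1)\gamma)>0$.
No modification of \eqref{range} is needed when $k_s=k_{s-1}$.
\item The case $n=1$ is \eqref{Selberg}, which is not assumed below. The only
multiple integral we take as known is Dirichlet's integral over a simplex.
\end{enumerate}

Warnaar's proof passes through an identity for $q,t$-Littlewood--Richardson
coefficients and an $\A{n}$ $q$-binomial theorem for Macdonald polynomials, and ends
with a limit from sums to integrals. Albion, Rains and Warnaar generalised \eqref{An}
along the same route in \cite{ARW21}, and obtained an elliptic analogue from the
elliptic interpolation kernel in \cite{ARW23}. Recently Yuan, Chen, Wang and Zhang
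\cite{YCWZ} computed normalised $\A{n}$ Selberg averages by integrating generalised
Jack polynomials over nested circles and deforming these to the real line. Each of
these arguments rests on a theory of special symmetric functions.

Closest to the present proof is the work of Fateev and Litvinov. In
\cite[Appendix~A]{FL07} they evaluate the analogue of \eqref{An} in which every
variable ranges over $\mathbb C$, so that no chain occurs. They insert an
Anderson-type integral at the first node of the Dynkin diagram and carry it to the
last node by a duality between integrals of different dimensions. This scheme is
theirs, and we follow it. In \cite[Appendix~A]{FL12} they also treat a real $\A{2}$
integral containing two Jack polynomials by a recursion. According to
\cite[Section~1]{ARW21}, the higher-rank recursion stated there is incorrect for
$n\geq3$.

What we supply is a real form of the duality that carries the weights \eqref{FM}
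(Theorem~\ref{exchange}), with a short direct proof. The weights arise as the
imaginary part of a function of one complex variable. Their positivity then gives
convergence in the whole range \eqref{range} without any estimate specific to $\A{n}$.

\subsection{Outline}
In Section~\ref{sec2} we recall the Dixon--Anderson integral and derive a
transformation from it. In Section~\ref{sec3} this is specialised to an exchange
relation, which yields a recursion lowering every $k_s$ by one.
Section~\ref{sec4} solves the recursion and extends the result to all admissible
parameters. Section~\ref{sec5} illustrates the recursion in two cases.

\section{Dixon--Anderson integrals}\label{sec2}

\subsection{Preliminaries}
We write $u\prec x$, or $x\succ u$, if $u$ has one element fewer than $x$ and one
point of $u$ lies strictly between any two neighbouring points of $x$. An integral
over the empty alphabet is the value of its integrand. If $q=\{q_0<\dots<q_k\}$ and
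$f$ is integrable, then subtracting consecutive rows and using the Vandermonde
determinant gives
\begin{equation}\label{det}
\det_{1\leq i,j\leq k}\biggl(\int_{q_0}^{q_i}z^{j-1}f(z)\,\dup z\biggr)
=\int_{x\prec q}\Delta(x)\prod_{z\in x}f(z)\,\dup x .
\end{equation}

For points $p=\{p_0<\dots<p_N\}$ and exponents $a_0,\dots,a_N>0$, put
\[
\theta_m=a_0+\dots+a_m,\qquad
\Pi=\prod_{0\leq m<m'\leq N}(p_{m'}-p_m)^{a_m+a_{m'}-1}.
\]
The Dixon--Anderson integral \cite{Anderson,Dixon} is
\begin{equation}\label{DA}
\int_{x\prec p}\Delta(x)\prod_{i=1}^N\prod_{m=0}^N\abs{x_i-p_m}^{a_m-1}\,\dup x
=\frac{\Gamma(a_0)\cdots\Gamma(a_N)}{\Gamma(\theta_N)}\,\Pi .
\end{equation}
We recall Anderson's proof. Define $w_0,\dots,w_N$ by
\[
\frac{\prod_i(z-x_i)}{\prod_m(z-p_m)}=\sum_m\frac{w_m}{z-p_m},
\qquad\text{so that}\qquad
w_m=\frac{\prod_i(p_m-x_i)}{\prod_{m'\neq m}(p_m-p_{m'})}.
\]
This maps $\{x\prec p\}$ bijectively onto the simplex $w_m>0$, $\sum_m w_m=1$.
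Since $\partial w_m/\partial x_i=w_m/(x_i-p_m)$, Cauchy's determinant gives
$\dup w_1\cdots\dup w_N=\Delta(x)\,\dup x/\Delta(p)$. The integral thus equals
$\Pi\int\prod_m w_m^{a_m-1}\dup w_1\cdots\dup w_N$, and Dirichlet's integral gives
\eqref{DA}.

\subsection{Period relations}
For the rest of this section let $N\geq1$ and $0<a_m<1$, and put
$\sigma_m=\sin\pi\theta_m$. In the upper half-plane consider
\[
\Phi(z)=\prod_{m=0}^N(p_m-z)^{a_m-1},\qquad \Psi(z)=\prod_{m=0}^N(p_m-z)^{-a_m},
\]
with the branches that are positive for real $z<p_0$. On the real line we use
boundary values from above. On the interval $(p_m,p_{m+1})$, where $p_{N+1}=\infty$,
\begin{equation}\label{phase}
\Phi=(-1)^{m+1}\eup^{-\pi\iup\theta_m}\abs{\Phi},\qquad
\Psi=\eup^{\pi\iup\theta_m}\abs{\Psi}.
\end{equation}
Define two $N\times N$ matrices by
\[
A_{mi}=\int_{p_0}^{p_m}z^{i-1}\Im\Phi(z)\,\dup z,\qquad
B_{mj}=\int_{p_0}^{p_m}z^{j-1}\Im\Psi(z)\,\dup z\qquad(1\leq m,i,j\leq N).
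\]
The next lemma is a form of the twisted period relations \cite{CM}, which
generalise Legendre's relation for elliptic integrals (compare \cite{Dixon}).
In the coordinates just chosen they are diagonal.

\begin{lemma}\label{period}
Assume that no $\theta_m$ is an integer, and put
\[
d_m=\cot\pi\theta_{m-1}-\cot\pi\theta_m=\frac{\sin\pi a_m}{\sigma_{m-1}\sigma_m}.
\]
Then
\begin{equation}\label{bilinear}
\sum_{m=1}^N d_mA_{mi}B_{mj}=
\begin{cases}0&\text{if } i+j\leq N,\\[1mm]
(-1)^N\pi/(\theta_N-j)&\text{if } i+j=N+1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Near infinity, $z^{i-1}\Phi(z)$ is $(-z)^{\theta_N}$ times a Laurent series with real
coefficients. As $\theta_N\notin\mathbb Z$, termwise integration gives a primitive
$G$ of the same form, with $G(z)\sim z^i\Phi(z)/(\theta_N-N-1+i)$. This primitive
extends holomorphically to the upper half-plane and, because $a_m>0$, continuously
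to the real line. It is real on $(-\infty,p_0]$, so $\Im G(p_m)=A_{mi}$.

Let $H(z)=z^{j-1}G(z)\Psi(z)$. Near infinity $H$ is a Laurent series with real
coefficients and leading term
\[
(-1)^{N+1}z^{i+j-N-2}/(\theta_N-N-1+i).
\]
At $p_m$ it is $O(\abs{z-p_m}^{-a_m})$, with $a_m<1$. By Cauchy's theorem on a large
half-disc, $\int_{\mathbb R}\Im H$ is $-\pi$ times the coefficient of $1/z$ in this
series. That is the right-hand side of \eqref{bilinear}.

We now compute the same integral interval by interval. For $z<p_0$ we have
$\Im H=0$. On $(p_m,p_{m+1})$ the function $\eup^{\pi\iup\theta_m}G'$ is real by
\eqref{phase}. Hence
\[
\rho_m:=\sigma_m^{-1}\Im\bigl(\eup^{\pi\iup\theta_m}G\bigr)
=\Re G+\cot(\pi\theta_m)\Im G
\]
is constant there, and $\Im H=\rho_mz^{j-1}\Im\Psi$. Since $H$ is real for large $z$,
we have $\rho_N=0$. Continuity of $G$ at $p_m$ gives $\rho_{m-1}-\rho_m=d_mA_{mi}$.
With $B_{0j}=0$, summation by parts yields
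\[
\int_{\mathbb R}\Im H=\sum_{m=0}^{N-1}\rho_m(B_{m+1,j}-B_{mj})
=\sum_{m=1}^Nd_mA_{mi}B_{mj}.\qedhere
\]
\end{proof}

\subsection{An identity for complementary minors}
For $S\subseteq\{1,\dots,N\}$ let $A_S$ be the minor of $A$ formed by the rows in $S$
and the first $\abs{S}$ columns, and define $B_S$ likewise. By \eqref{det} these are
multiple integrals. The following is a variant of Dixon's transformation
\cite{Dixon} (see also \cite{KM,Rains}) in which the two groups of points may be
interleaved in any way.

\begin{proposition}\label{minors}
If $\{1,\dots,N\}$ is the disjoint union of $S$ and $T$, then
\begin{equation}\label{trans}
\abs{A_S}\prod_{m\in T\cup\{0\}}\Gamma(1-a_m)\abs{\sigma_m}
=\frac{\pi\,\Pi}{\bigl\lvert\Gamma(\theta_N-\abs{T})\bigr\rvert}\,
\abs{B_T}\prod_{m\in S}\Gamma(a_m)\abs{\sigma_{m-1}} .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous in $a_0,\dots,a_N\in(0,1)$, so we may assume that no
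$\theta_m$ is an integer. Let $E$ be the $N\times N$ matrix whose columns are the unit
vectors $e_m$ for $m\in S$, followed by the vectors $(d_mB_{mj})_{m=1}^N$ for
$1\leq j\leq\abs{T}$. Then $\det E=\pm B_T\prod_{m\in T}d_m$.

By Lemma~\ref{period} the matrix $A^{\mathsf T}E$ is block triangular. Its first
diagonal block has determinant $A_S$. Its second vanishes above the antidiagonal, on
which the entries are $\pm\pi/(\theta_N-j)$. Therefore
\[
\abs{\det A}\,\abs{B_T}\prod_{m\in T}\abs{d_m}
=\abs{A_S}\,\pi^{\abs{T}}\,
\frac{\bigl\lvert\Gamma(\theta_N-\abs{T})\bigr\rvert}{\Gamma(\theta_N)} .
\]
By \eqref{det}, \eqref{phase} and \eqref{DA},
\[
\abs{\det A}=\frac{\Pi}{\Gamma(\theta_N)}\prod_{m=0}^N\Gamma(a_m)
\prod_{m=1}^N\abs{\sigma_{m-1}} .
\]
Substituting this and using $\Gamma(a_m)\sin\pi a_m=\pi/\Gamma(1-a_m)$ for
$m\in T\cup\{0\}$ gives \eqref{trans}. Here $\sin\pi a_0=\sigma_0$.
\end{proof}

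\section{An $\A{n}$ recursion}\label{sec3}

We first replace the chain by a weight function. Write $[m]=\sin\pi m\gamma$ and
$[m]!=[1][2]\cdots[m]$. For an alphabet $x$ let $\nu_x(z)$ be the number of its points
strictly below $z$, and for two alphabets let $h_{x,y}=\nu_y-\nu_x$.

\begin{lemma}\label{walk}
Let $x,y\subset(0,1)$ be disjoint alphabets of sizes $k\leq l$, and let $\gamma>0$
with $l\gamma<1$. Then
\begin{equation}\label{W}
W(x,y):=\frac{[l-k]!}{[l]!}\prod_{z\in x}[h_{x,y}(z)]
=\frac{1}{[l]!}\prod_{z\in y}[h_{x,y}(z)+1].
\end{equation}
This is zero if $h_{x,y}$ takes a negative value, and positive otherwise.
For $\gamma>0$ with $k_n\gamma<1$, integration over $C_\gamma^{k_1,\dots,k_n}[0,1]$ is
integration over all $t^{(1)},\dots,t^{(n)}\subset(0,1)$ with weight
$\prod_{s<n}W(t^{(s)},t^{(s+1)})$.
\end{lemma}

\begin{proof}
As $z$ increases, $h_{x,y}(z)$ performs a walk from $0$ to $l-k$, stepping up at the
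points of $y$ and down at the points of $x$. A step between heights $m-1$ and $m$
contributes $[m]$ to the first product if it is downward, and to the second if it is
upward. There is one more upward than downward such step if $1\leq m\leq l-k$, and
there are equally many otherwise. This proves \eqref{W}. A walk that becomes negative
steps from $0$ to $-1$, and $[0]=0$. For any other walk all factors $[m]$ have
$1\leq m\leq l$ and are positive.

Finally, put $y_0=1$ and $y_{l+1}=0$. If $y_{M(i)}<x_i<y_{M(i)-1}$, then
$h_{x,y}(x_i)=i+l-k-M(i)+1$. So the bound in \eqref{maps} says exactly that the walk
stays nonnegative, and $W(x,y)$ is then the corresponding product over $i$ in
\eqref{FM}.
\end{proof}

Put $K(x,y)=W(x,y)\Delta(x,y)^{-\gamma}$. The key fact is that this kernel can be
moved past the Dixon--Anderson kernel.

\begin{theorem}[Exchange relation]\label{exchange}
Let $1\leq k\leq l$, $0<\gamma<1/l$ and $0<b<1$. For disjoint alphabets
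$u,y\subset(0,1)$ of sizes $k-1$ and $l$,
\begin{multline}\label{ex}
\int_{x\succ u}K(x,y)\,\Delta(x)\Delta(u,x)^{\gamma-1}(1-x)^{b-1}\,\dup x\\
=c_{k,l}(b)\,\Delta(u)^{2\gamma-1}\Delta(y)^{1-2\gamma}(1-u)^{b+\gamma-1}(1-y)^{b-\gamma}\\
\times\int_{v\prec y}K(u,v)\,\Delta(v)\Delta(v,y)^{\gamma-1}(1-v)^{-b}\,\dup v,
\end{multline}
where $x\subset(0,1)$ and
\[
c_{k,l}(b)=\frac{\Gamma(l\gamma)\Gamma(1-l\gamma)\Gamma(b)\Gamma(\gamma)^{k-l-1}}
{\Gamma(1+b+(k-l-1)\gamma)} .
\]
\end{theorem}

We give its main consequence first and the proof afterwards. Denote the left-hand side
of \eqref{An} by $I_{k_1,\dots,k_n}(\alpha;\beta_1,\dots,\beta_n)$, and consider real
parameters with
\begin{equation}\label{small}
\alpha>0,\qquad 0<\gamma<\min_s\beta_s,\qquad \beta_1+\dots+\beta_n+k_n\gamma<1 .
\end{equation}
For these all integrands are nonnegative. Every change in the order of integration
below is therefore justified by Tonelli's theorem, with the value $+\infty$ allowed
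a priori.

\begin{theorem}[$\A{n}$ recursion]\label{recursion}
Assume \eqref{small} and $k_1\geq1$, and put $b_s=\beta_1+\dots+\beta_s-(s-1)\gamma$.
Then
\begin{multline}\label{rec}
I_{k_1,\dots,k_n}(\alpha;\beta_1,\dots,\beta_n)
=I_{k_1-1,\dots,k_n-1}(\alpha+\gamma;\beta_1+\gamma,\beta_2,\dots,\beta_n)\\
\times\prod_{s=1}^n\frac{\Gamma(b_s)\Gamma(\alpha_s-k_{s+1}\gamma)\Gamma(k_s\gamma)}
{\Gamma(\alpha_s+b_s+(k_s-k_{s+1}-1)\gamma)\Gamma(\gamma)} .
\end{multline}
\end{theorem}

\begin{proof}
Define functions $f_s$ of an alphabet of size $k_s$ by $f_1=1$ and
\[
f_{s+1}(y)=\int f_s(x)K(x,y)\Delta(x)^{2\gamma}(1-x)^{\beta_s-1}\,\dup x .
\]
By Lemma~\ref{walk}, the left-hand side of \eqref{rec} is
\begin{equation}\label{last}
\int f_n(x)\Delta(x)^{2\gamma}x^{\alpha-1}(1-x)^{\beta_n-1}\,\dup x .
\end{equation}
Define $\tilde f_s$ in the same way, with sizes $k_s-1$ and exponents
$(\tilde\beta_1,\dots,\tilde\beta_n)=(\beta_1+\gamma,\beta_2,\dots,\beta_n)$.
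Setting $b_0=0$, we have $\tilde\beta_s=b_s-b_{s-1}+\gamma$ and $0<b_s<1$ for
$1\leq s\leq n$. We claim that
\begin{equation}\label{claim}
f_s(x)=C_s\,\Delta(x)^{1-2\gamma}(1-x)^{b_s-\beta_s}
\int_{u\prec x}\tilde f_s(u)\Delta(u)\Delta(u,x)^{\gamma-1}(1-u)^{-b_{s-1}}\,\dup u,
\end{equation}
where $C_1=\Gamma(k_1\gamma)/\Gamma(\gamma)^{k_1}$ and
$C_{s+1}=C_s\,c_{k_s,k_{s+1}}(b_s)$.

For $s=1$ this is \eqref{DA} with all exponents equal to $\gamma$. Given \eqref{claim}
for some $s<n$, insert it in the definition of $f_{s+1}$ and integrate over $x$ first.
That integral is the left-hand side of \eqref{ex} with $b=b_s$. Hence
\begin{multline*}
f_{s+1}(y)=C_{s+1}\Delta(y)^{1-2\gamma}(1-y)^{b_s-\gamma}
\int_{v\prec y}\Delta(v)\Delta(v,y)^{\gamma-1}(1-v)^{-b_s}\\
\times\biggl(\int\tilde f_s(u)K(u,v)\Delta(u)^{2\gamma}
(1-u)^{\tilde\beta_s-1}\,\dup u\biggr)\dup v .
\end{multline*}
The inner integral is $\tilde f_{s+1}(v)$, and $b_s-\gamma=b_{s+1}-\beta_{s+1}$.
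This proves the claim.

Now insert the case $s=n$ of \eqref{claim} in \eqref{last} and again integrate over
$x$ first. This time the integral is \eqref{DA} for the points $\{0\}\cup u\cup\{1\}$
with exponents $\alpha,\gamma,\dots,\gamma,b_n$. So \eqref{last} equals
\[
C_n\,\frac{\Gamma(\alpha)\Gamma(b_n)\Gamma(\gamma)^{k_n-1}}
{\Gamma(\alpha+b_n+(k_n-1)\gamma)}
\int\tilde f_n(u)\Delta(u)^{2\gamma}u^{\alpha+\gamma-1}(1-u)^{\tilde\beta_n-1}\,\dup u .
\]
The powers of $\Gamma(\gamma)$ in the prefactor combine to $\Gamma(\gamma)^{-n}$, and
\eqref{rec} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exchange}]
Write $L$ and $R$ for the integrals on the left and right of \eqref{ex}, and put
$h=h_{u,y}$. If $x\succ u$ and $v\prec y$, then $\nu_x\geq\nu_u$ and $\nu_v\leq\nu_y$,
so $h_{x,y}\leq h$ and $h_{u,v}\leq h$. If $h$ takes a negative value, then $L=R=0$ by
Lemma~\ref{walk}. We may therefore assume that $h\geq0$. Then $W(u,y)>0$, and the
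smallest point of $u\cup y$ belongs to $y$.

Apply Proposition~\ref{minors} to the points $p=u\cup y\cup\{1\}$, with exponent
$\gamma$ at each point of $u$, exponent $1-\gamma$ at each point of $y$, and exponent
$b$ at $1$. Let $S$ index $u\cup\{1\}$, so that $T\cup\{0\}$ indexes $y$. Then
\begin{gather*}
\theta_N-\abs{T}=1+b+(k-l-1)\gamma>0,\\
\Pi=\Delta(u)^{2\gamma-1}\Delta(y)^{1-2\gamma}(1-u)^{b+\gamma-1}(1-y)^{b-\gamma}.
\end{gather*}
For $z\in(p_m,p_{m+1})$ with $m<N$ we have $\theta_m=\nu_y(z)-\gamma h(z)$ and
$m+1=\nu_u(z)+\nu_y(z)$. By \eqref{phase}, on this interval
\begin{equation}\label{sines}
\abs{\sigma_m}=[h],\qquad
\Im\Phi=(-1)^{\nu_u}[h]\,\abs{\Phi},\qquad
\Im\Psi=(-1)^{\nu_y+1}[h]\,\abs{\Psi}.
\end{equation}

By \eqref{det}, $A_S$ is an integral over the alphabets $x\succ u$ in $(p_0,1)$.
The remaining $x\succ u$ in $(0,1)$ have $W(x,y)=0$. At each point of $x$ we have
$\nu_u=\nu_x$, hence $h=h_{x,y}$. Similarly, $B_T$ is an integral over $v\prec y$. At
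each point of $v$ we have $\nu_y=\nu_v+1$, hence $h=h_{u,v}+1$. In both integrals the
product of the signs in \eqref{sines} is constant. The first and second forms of
\eqref{W} thus give, respectively,
\[
\abs{A_S}=\frac{[l]!}{[l-k]!}\,L,\qquad \abs{B_T}=[l-1]!\,R .
\]
Applying \eqref{W} to the pair $(u,y)$, and noting that $h(1)=l-k+1$, we also get
\[
\prod_{m\in T\cup\{0\}}\abs{\sigma_m}=[l]!\,W(u,y),\qquad
\prod_{m\in S}\abs{\sigma_{m-1}}=\frac{[l]!}{[l-k]!}\,W(u,y).
\]
After cancelling $W(u,y)\,[l]!/[l-k]!$, the identity \eqref{trans} reads
\[
[l]!\,\Gamma(\gamma)^l\,L
=\frac{\pi\,\Pi\,\Gamma(b)\Gamma(\gamma)^{k-1}}{\Gamma(1+b+(k-l-1)\gamma)}\,[l-1]!\,R .
\]
Since $\pi/[l]=\Gamma(l\gamma)\Gamma(1-l\gamma)$, this is \eqref{ex}.
\end{proof}

\section{Proof of the $\A{n}$ Selberg integral}\label{sec4}

Let $I$ and $J$ denote the left- and right-hand sides of \eqref{An}.

\subsection{Small real parameters}
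We show that $I=J$ under \eqref{small}, by induction on $n+k_n$. If $k_n=0$, both sides
are $1$. If $k_1=0<k_n$, then deleting $k_1$ and $\beta_1$ changes neither side,
preserves \eqref{small} and lowers $n$.

If $k_1\geq1$, consider the substitution in \eqref{rec}:
\[
k_s\to k_s-1\quad(1\leq s\leq n),\qquad \alpha\to\alpha+\gamma,\qquad
\beta_1\to\beta_1+\gamma .
\]
It preserves \eqref{small}, so it suffices to check that $J$ also satisfies
\eqref{rec}. The substitution raises each $\alpha_s-k_{s+1}\gamma$ by $\gamma$ and
fixes each $\alpha_r+(k_r-k_{r+1})\gamma$. In the first product in $J$ it therefore
leaves the factors with $s\geq2$ unchanged, and acts as $i\to i+1$ on those with $s=1$.
Exactly the factors with $s=i=1$ are lost, and these are
\[
\prod_{r=1}^n\frac{\Gamma(b_r)}{\Gamma(\alpha_r+b_r+(k_r-k_{r+1}-1)\gamma)} .
\]
The second product loses
$\prod_s\Gamma(\alpha_s-k_{s+1}\gamma)\Gamma(k_s\gamma)/\Gamma(\gamma)$.
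Together these make up the factor in \eqref{rec}, as required.

\subsection{The full range}
We use positivity in the manner of Landau's theorem on Dirichlet series. We may assume
that $k_n\geq1$. Let $\Omega\subset\mathbb R^{n+2}$ be the set of real parameters allowed
in Theorem~\ref{main}. It is open and convex, and it contains the nonempty open set
\eqref{small}. We must prove the theorem on the tube $\Omega+\iup\mathbb R^{n+2}$.

On this tube $J$ is holomorphic. Indeed, once $\Gamma(i\gamma)/\Gamma(\gamma)$ is written
as $\Gamma(1+i\gamma)/(i\,\Gamma(1+\gamma))$, every gamma function in a numerator has an
argument with positive real part. Each $F_M$ is a product of ratios $[m]/[m']$ with
$1\leq m,m'\leq k_n$, and is the empty product if $n=1$. So $F_M$ is holomorphic on the
tube and strictly positive on $\Omega$.

Write $I=\sum_MF_MI_M$, where $I_M$ is the integral over $D_M$. Let
$U\subset\mathbb R^{n+2}$ be the set of real parameters for which all $I_M$ are finite.

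\begin{lemma}\label{open}
The set $U$ is open and convex. On $U+\iup\mathbb R^{n+2}$ each $I_M$ converges
absolutely and is holomorphic.
\end{lemma}

\begin{proof}
We use Hepp's sectors \cite{Hepp}. The $N=k_1+\dots+k_n$ integration variables cut
$[0,1]$ into $N+1$ gaps. Split $D_M$ into finitely many pieces by fixing the order of
all the variables and the order of the gap lengths. On one piece label the lengths so
that $g_0>g_1>\dots>g_N$, and note that $1/(N+1)\leq g_0\leq1$.

Every linear factor of the integrand is a sum of gaps, so it lies between its largest
gap and $N+1$ times that gap. For real parameters the integrand is therefore bounded
above and below by positive multiples of a monomial $g_1^{e_1-1}\cdots g_N^{e_N-1}$,
where the $e_j$ are affine functions of the parameters. In the coordinates
$g_1,\dots,g_N$ the piece lies between the regions $\{c>g_1>\dots>g_N>0\}$ with
$c=1/(N+1)$ and $c=1$. So the integral over it is finite if and only if
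$e_j+\dots+e_N>0$ for all $j$. Thus $U$ is defined by finitely many strict affine
inequalities.

The modulus of the integrand is a convex function of the real parts of the parameters.
On a small box in $U$ it is dominated by the sum of its values at the corners, which
gives the second assertion.
\end{proof}

On the set \eqref{small} we have $\sum_MF_MI_M=J<\infty$ with all $F_M>0$, so this set
lies in $U$. By Lemma~\ref{open} and the identity theorem, $I=J$ on the tube over the
convex open set $U\cap\Omega$.

It remains to show that $U\cap\Omega=\Omega$. Suppose that points $P_j\in U\cap\Omega$
converge to $P\in\Omega$. By Fatou's lemma,
\[
\sum_MF_M(P)I_M(P)\leq\liminf_jI(P_j)=\lim_jJ(P_j)=J(P)<\infty ,
\]
so $P\in U$. Hence $U\cap\Omega$ is nonempty, open and closed in the connected set
$\Omega$, and so equals $\Omega$. This completes the proof of Theorem~\ref{main}.\qed

\section{Two examples}\label{sec5}

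\subsection{The case $n=1$}
Here the exchange relation is not needed, and \eqref{rec} is Anderson's recursion for
\eqref{Selberg}:
\[
I_k(\alpha;\beta)=
\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(k\gamma)}
{\Gamma(\alpha+\beta+(k-1)\gamma)\Gamma(\gamma)}\,I_{k-1}(\alpha+\gamma;\beta+\gamma).
\]

\subsection{The case $(k_1,k_2)=(1,k)$}
A single step of \eqref{rec} empties the first alphabet and leaves an ordinary Selberg
integral:
\begin{multline*}
I_{1,k}(\alpha;\beta_1,\beta_2)=
\frac{\Gamma(\beta_1)\Gamma(1-k\gamma)}{\Gamma(1+\beta_1-k\gamma)}\\
\times\frac{\Gamma(\alpha)\Gamma(\beta_1+\beta_2-\gamma)\Gamma(k\gamma)}
{\Gamma(\alpha+\beta_1+\beta_2+(k-2)\gamma)\Gamma(\gamma)}\,
I_{k-1}(\alpha+\gamma;\beta_2).
\end{multline*}
Together with \eqref{Selberg}, this reproduces the evaluation displayed in
\cite[Section~7.1]{W09}.

\end{document}
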